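\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dB}{\dot{\mathcal{B}}}
\newcommand{\tL}{\tilde L}
\newcommand{\per}{{\rm per}}
\newcommand{\err}{{\rm err}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the asymptotic stability of time-periodic
Navier--Stokes--Maxwell flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ibrahim, Lemari\'e-Rieusset and Masmoudi showed that small time-periodic forces
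in the 3D Navier--Stokes--Maxwell system generate a time-periodic solution in
critical spaces, and that this solution is asymptotically stable. We give a short
self-contained proof. With the current as an additional unknown, both statements
follow from one bilinear estimate.
\end{abstract}

\section*{Introduction.}

A conducting fluid and an electromagnetic field act on one another. The motion
induces a current, the current is a source for the field, and the field pushes
the fluid through the Lorentz force. For a viscous incompressible fluid which
fills $\R^3$ and obeys Ohm's law, this leads to the system
\begin{equation}\label{NSM}
\left\{\begin{aligned}
\partial_tu+\dv(u\otimes u)&=\nu\Delta u+J\wedge B+F-\nabla p,\\
\partial_tE-\nabla\wedge B&=-J+G,\\
\partial_tB+\nabla\wedge E&=H,\\
\dv u=\dv B&=0,\\
J&=\sigma(E+u\wedge B).
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$, the pressure $p$, the electric and magnetic
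fields $E$ and $B$, and the current $J$. The constants $\nu$ and $\sigma$ are
positive. The forces $F,G,H$ are $T$-periodic in time, and $\dv H=0$.

Without forces, global solutions were constructed by Masmoudi \cite{Mas} in the
plane, and for small critical data in $\R^3$ by Ibrahim and Keraani \cite{IK} and
by Germain, Ibrahim and Masmoudi \cite{GIM}. Ars\'enio and Gallagher \cite{AG}
allowed large velocities of finite energy. The decay of unforced solutions was
recently studied in \cite{HIS,SH}.

With periodic forces, Ibrahim, Lemari\'e-Rieusset and Masmoudi \cite{ILM}
constructed a small periodic solution and proved that small perturbations of it
decay like $t^{-(1-\varepsilon)/2}$. The difficulty is that Maxwell's equations
do not regularize, that low frequencies are only weakly damped, and that the
periodic solution, which does not decay, enters the equation for the
perturbation. Their proof, the only one known to us, treats the two problems by
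different methods. Existence rests on Fourier series in time. Stability rests on
a weighted maximal regularity lemma, an eigenvector decomposition of Maxwell's
operator, and twelve bilinear and trilinear estimates.

We obtain the same theorems from three observations.
\begin{itemize}
\item If $J$ is kept as an unknown, the system for $V=(u,E,B,J)$ is quadratic and
contains only three products.
\item On the whole time axis, the periodic solution and the perturbed solution
solve the same equation $V=Y+Q(V,V)$, for two choices of $Y$.
\item There are norms $\|\cdot\|_\theta$, $0\le\theta<1$, which pair the weight
$(1+|t|)^{\theta/2}$ with $\theta$ derivatives on the low frequencies of $u$ and
$B$, and for which
\[
\|Q(V,V')\|_{\theta_1+\theta_2}\lesssim\|V\|_{\theta_1}\|V'\|_{\theta_2},
\qquad\theta_1+\theta_2<1.
\]
The index $0$ gives both solutions, and the index $1-\varepsilon$ gives the decay
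of their difference.
\end{itemize}

The tools have known sources. The norms averaged over unit time intervals are
those of \cite{ILM}, and build on the spaces of Chemin and Lerner \cite{CL} and
Danchin \cite{Dan}. For the Navier--Stokes equations, integration from
$t=-\infty$ is due to Kozono and Nakao \cite{KN}. It was developed by Yamazaki
\cite{Yam} and, in Chemin--Lerner spaces, by Fujii \cite{Fuj}. The separate
treatment of the mean force follows Kyed \cite{Kyed} and \cite{ILM}. Deguchi
\cite{Deg} uses time weights tied to the Besov index for compressible periodic
flows. Estimating the Lorentz force through $J$ is usual in energy methods
\cite{Mas,AG}. Our product lemma is a variant of the standard laws obtained from
Bony's decomposition \cite[Chapter 2]{BCD}, and carrying a second norm along the
Picard iterates is the familiar persistency argument \cite{LR}. All the
estimates we need are proved below.

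Section 1 fixes the notation and states the results. Section 2 proves the
bilinear estimate and constructs the periodic solution, and Section 3 proves its
stability. The Appendix computes Maxwell's semigroup.

\section{Notation}

A dilation of $(t,x)$ turns $(\nu,\sigma,T)$ into $(\nu\sigma,1,\sigma T)$ and
replaces the norms below by equivalent ones, so we take $\sigma=1$. Constants may
depend on $\nu$, $T$ and the indices of the spaces.

For $k\in\Z$, let $\Delta_k$ be the Fourier projection onto
$\cC_k=\{2^{k-1}<|\xi|\le2^k\}$. We call $\Delta_kf$ the blocks of $f$, and
consider only distributions which are the sum of their blocks. Since all our
spaces are built on $L^2$, a smooth decomposition would give equivalent norms.
For pairs $s=(s_-,s_+)$ and $q=(q_-,q_+)$, put
\[
\omega^s_k=\begin{cases}2^{ks_-},&k\le0,\\2^{ks_+},&k>0,\end{cases}
\qquad
\|\alpha\|_{\ell^q}=\|(\alpha_k)_{k\le0}\|_{\ell^{q_-}}
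+\|(\alpha_k)_{k>0}\|_{\ell^{q_+}}.
\]
A single number stands for a pair with equal entries. We also write
$\rho_k=\min(1,2^k)$ and $\kappa_k=\max(1,2^k)$. Products of sequences, and
inequalities between them, are understood termwise.

\begin{definition}\label{def}
Let $0\le\theta<1$ and $p\in\{2,\infty\}$. For a function $h$ on $\R$, set
\[
|h|_{p,\theta}=\sup_{n\in\Z}\,(1+|n|)^{\theta/2}\|h\|_{L^p(n,n+1)}.
\]
For $f=f(x)$, let $[f]$ be the sequence $(\|\Delta_kf\|_{L^2})_k$. For
$f=f(t,x)$, let $[f]_{p,\theta}$ be the sequence whose $k$-th term is the norm
$|\cdot|_{p,\theta}$ of $t\mapsto\|\Delta_kf(t)\|_{L^2}$. Then
\[
\|f\|_{\dB^s_q}=\|\omega^s[f]\|_{\ell^q},\qquad
\|f\|_{\tL^p_\theta\dB^s_q}=\|\omega^s[f]_{p,\theta}\|_{\ell^q}.
\]
We abbreviate $\dB^s_*=\dB^s_{(\infty,1)}$, $\dot H^s=\dB^s_2$ and
$H^{s_+}=\dot H^{0,s_+}$.
\end{definition}

Thus $\dB^s_q$ is the space $\dB^{(s_-,s_+)}_{2,(q_-,q_+)}$ of \cite{ILM}.
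Raising $s_-$ weakens the norm, and $[f]_{2,\theta}\le[f]_{\infty,\theta}$. For
$T$-periodic functions, $\tL^p_0$ is equivalent to the Chemin--Lerner norm over
one period, and $\tL^2_0\dot H^s=L^2(0,T;\dot H^s)$.

For $\Gamma=(u,E,B)$ and $V=(\Gamma,J)$, we work with the norms
\begin{equation}\label{norm}
\begin{aligned}
\|V\|_\theta={}&\|u\|_{\tL^\infty_\theta\dB_*^{\frac12+\theta,\frac12}}
+\|u\|_{\tL^2_\theta\dB_*^{\frac12+\theta,\frac32}}\\
&+\|E\|_{\tL^\infty_\theta H^{\frac12}}
+\|B\|_{\tL^\infty_\theta\dot H^{\theta,\frac12}}
+\|J\|_{\tL^2_\theta H^{\frac12}}.
\end{aligned}
\end{equation}
They are complete, as all the low-frequency indices are less than $\frac32$.

Let $\PP$ be Leray's projection, let $f=(\PP F,G,H)$, and set
\begin{align*}
\cA\Gamma&=(\nu\Delta u,\ -E+\nabla\wedge B,\ -\nabla\wedge E),\\
\cN(V,V')&=\big(\PP(J\wedge B'-\dv(u\otimes u')),\ -u\wedge B',\ 0\big).
\end{align*}
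Then \eqref{NSM} reads
\begin{equation}\label{abstract}
\partial_t\Gamma=\cA\Gamma+f+\cN(V,V),\qquad J=E+u\wedge B.
\end{equation}
A \emph{mild solution} is a field $\Gamma$ with $\dv u=\dv B=0$ whose blocks are
continuous in time with values in $L^2$ and satisfy Duhamel's formula for
\eqref{abstract}.

\subsection{Results}

Denote time averages by a bar. We measure periodic forces and solutions by
\begin{align*}
N&=\|F\|_{\tL^2_0\dB_*^{-\frac12}}+\|(G,H)\|_{L^2(0,T;H^{\frac12})}
+\|\bar F\|_{\dB_*^{-\frac32}}+\|\bar G\|_{\dot H^{-1}}+\|\bar H\|_{\dot H^{-2}},\\
\|\Gamma\|_\per&=\|u\|_{\tL^\infty_0\dB_*^{\frac12}}
+\|u\|_{\tL^2_0\dB_*^{\frac32}}+\|(E,B)\|_{\tL^\infty_0H^{\frac12}}.
\end{align*}

\begin{theorem}\label{exist}
There are $\eta,r,C>0$ such that, if $N\le\eta$, the system \eqref{NSM} has
exactly one $T$-periodic mild solution $\Gamma_\per$ with
$\|\Gamma_\per\|_\per\le r$. It satisfies $\|\Gamma_\per\|_\per\le CN$.
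\end{theorem}

Smoother forces give a smoother solution.

\begin{theorem}\label{smooth}
Let $0<\delta<1$. There is $\eta'_\delta\in(0,\eta]$ such that, if
$N\le\eta'_\delta$, $F\in L^2(0,T;\dot H^{-\frac12+\delta})$ and
$G,H\in L^2(0,T;H^{\frac12+\delta})$, then
$u_\per\in L^2(0,T;\dot H^{\frac32+\delta})$ and
$E_\per,B_\per\in L^\infty(0,T;H^{\frac12+\delta})$.
\end{theorem}

For the stability theorem, fix $0<\varepsilon<1$. The space $\mathcal X$ of
\cite{ILM} consists of fields on $t\ge0$, which we extend by zero to $t<0$. Its
norm is equivalent to
\begin{align*}
\|\Gamma\|_{\mathcal X}={}&\|u\|_{\tL^\infty_0\dB_*^{\frac12}}
+\|u\|_{\tL^\infty_{1-\varepsilon}\dB_*^{\frac32-\varepsilon,\frac12}}
+\|u\|_{\tL^2_{1-\varepsilon}\dB_*^{\frac32}}\\
&+\|E\|_{\tL^\infty_{1-\varepsilon}H^{\frac12}}
+\|B\|_{\tL^\infty_{1-\varepsilon}\dot H^{1,\frac12}}.
\end{align*}
Comparing with \eqref{norm}, we see that
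$\|\Gamma\|_{\mathcal X}\le\|V\|_0+\|V\|_{1-\varepsilon}$.

\begin{theorem}\label{stable}
There are $\eta_\varepsilon\in(0,\eta]$ and $C>0$ with the following property.
Let $N\le\eta_\varepsilon$, and let $\Gamma^0_\err=(u^0,E^0,B^0)$ satisfy
$\dv u^0=\dv B^0=0$ and
\[
d:=\|u^0\|_{\dB_*^{\frac12}}+\|(E^0,B^0)\|_{H^{\frac12}}\le\eta_\varepsilon.
\]
Then \eqref{NSM} has a mild solution $\Gamma$ on $[0,\infty)$ with
$\Gamma(0)=\Gamma_\per(0)+\Gamma^0_\err$, and the difference
$D=(\Gamma-\Gamma_\per,J-J_\per)$, extended by zero to $t<0$, satisfies
\[
\|D\|_0+\|D\|_{1-\varepsilon}\le Cd.
\]
In particular $\Gamma-\Gamma_\per\in\mathcal X$, and for $t\ge0$
\[
\|(\Gamma-\Gamma_\per)(t)\|_{\dB_*^{\frac32-\varepsilon,\frac12}\times
H^{\frac12}\times\dot H^{1-\varepsilon,\frac12}}
\le Cd\,(1+t)^{-\frac{1-\varepsilon}2}.
\]
\end{theorem}

\begin{rem}
\begin{itemize}
\item Theorems \ref{exist} and \ref{stable} contain Theorems 1.2 and 1.3 of
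\cite{ILM}, in the numbering of the arXiv version. As in the contraction
arguments of that paper, uniqueness is among small solutions, and $\varepsilon$
is fixed before the smallness thresholds.
\item Theorem \ref{smooth} contains \cite[Theorem 1.1]{ILM}. Indeed, by the
Cauchy--Schwarz inequality in $k$, the two norms of $F$ and $\bar F$ in $N$ are
controlled by those of $F$ in
$L^2(0,T;\dot H^{-\frac12}\cap\dot H^{-\frac12+\delta})$ and of $\bar F$ in
$\dB^{-3/2}_\infty$.
\item We control the low frequencies of $B-B_\per$ in $\dot H^{1-\varepsilon}$,
whereas $\mathcal X$ only asks for $\dot H^1$. This is what closes the estimates.
Let $\phi,\psi$ be Schwartz fields with $\phi\wedge\psi\ne0$. As $\lambda\to0$,
the fields $\lambda^{3/2}\phi(\lambda x)$ and $\lambda^{1/2}\psi(\lambda x)$ stay
bounded in $H^{\frac12}$ and $\dot H^{1,\frac12}$ respectively, while their
product has norm at least $c\lambda^{-\varepsilon}$ in
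$\dB_*^{-\frac12-\varepsilon,-\frac12}$. So the bound for $E_\per\wedge B$ in
\cite[Lemma 3.4]{ILM} (arXiv version) needs the same correction.
\end{itemize}
\end{rem}

\section{Construction of time-periodic solutions}

We prove the estimates for all $0\le\theta<1$, so that they also serve in
Section~3.

\subsection{Linear estimates}

All that we need about the semigroup is contained in the following lemma, which
is proved in the Appendix.

\begin{lemma}\label{kernel}
There is $c>0$ with the following property. Let $\Gamma^0=(u^0,E^0,B^0)$ have
spectrum in $\cC_k$, with $\dv B^0=0$, and let $(u,E,B)=e^{t\cA}\Gamma^0$. Then,
in $L^2$ norms and uniformly in $k\in\Z$ and $t\ge0$,
\begin{align*}
\|u\|&\le e^{-c4^kt}\|u^0\|,\\
\|E\|&\lesssim e^{-ct}\|E^0\|
+\rho_ke^{-c\rho_k^2t}\big(\rho_k\|E^0\|+\|B^0\|\big),\\
\|B\|&\lesssim e^{-c\rho_k^2t}\big(\rho_k\|E^0\|+\|B^0\|\big).
\end{align*}
If $k\le0$, then also
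$\|\partial_te^{t\cA}\Gamma^0\|\lesssim(e^{-ct}+4^ke^{-c4^kt})\|\Gamma^0\|$.
\end{lemma}

The time weights are handled by a scalar lemma.

\begin{lemma}\label{scalar}
Let $e_\lambda(t)=e^{-\lambda t}\mathbf 1_{t\ge0}$ and $\mu=\min(1,\lambda)$.
Uniformly in $\lambda>0$, for $p\in\{2,\infty\}$,
\begin{align}
|e_\lambda|_{p,\theta}&\lesssim\mu^{-\frac\theta2}(1+\lambda)^{-\frac1p},
\label{free}\\
|e_\lambda*h|_{p,\theta}&\lesssim\mu^{-1}(1+\lambda)^{-\frac12-\frac1p}
|h|_{2,\theta}.\label{conv}
\end{align}
\end{lemma}

\begin{proof}
For integers $l\ge0$ and $1\le m\le\infty$, we have
$\|e_\lambda\|_{L^m(l,l+1)}\lesssim e^{-\mu l}(1+\lambda)^{-1/m}$. This gives
\eqref{free}, because $\mu(1+l)\le e^{\mu l}$. Next, cut $e_\lambda$ into unit
pieces and apply Young's inequality with $\frac1m=\frac12+\frac1p$:
\[
\|e_\lambda*h\|_{L^p(n,n+1)}\lesssim(1+\lambda)^{-\frac1m}|h|_{2,\theta}
\sum_{l\ge0}e^{-\mu l}(1+|n-l|)^{-\frac\theta2}.
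\]
The terms with $|n-l|\ge|n|/2$ add up to $O(\mu^{-1}(1+|n|)^{-\theta/2})$. The
others have $l>|n|/2$ and add up to $O(e^{-\mu|n|/2}(1+|n|)^{1-\theta/2})$, which
obeys the same bound.
\end{proof}

For $g=(g_1,g_2,g_3)$ with $\dv g_3=0$, define block by block
\[
\cS g(t)=\int_0^\infty e^{\tau\cA}g(t-\tau)\,d\tau.
\]
If the terms of $[g]_{2,0}$ are finite, the integrals converge by
Lemma~\ref{kernel}. The blocks of $\cS g$ are then continuous in time and solve
$\partial_t\Gamma=\cA\Gamma+g$ on $\R$. For $\Gamma=(u,E,B)$, write
$\Gamma^\sharp=(u,E,B,E)$.

\begin{lemma}\label{linear}
We have
\[
\|(\cS g)^\sharp\|_\theta\lesssim
\|g_1\|_{\tL^2_\theta\dB_*^{\theta-\frac32,-\frac12}}
+\|g_2\|_{\tL^2_\theta\dot H^{\theta-1,\frac12}}
+\|g_3\|_{\tL^2_\theta\dot H^{\theta-2,\frac12}}.
\]
Moreover, the periodic force $f=(\PP F,G,H)$ satisfies
$\|(\cS f)^\sharp\|_0\lesssim N$.
\end{lemma}

\begin{proof}
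Let $(u,E,B)=\cS g$. Lemma~\ref{kernel} and \eqref{conv}, used with
$\lambda=c4^k$, $c\rho_k^2$ and $c$, give
\begin{equation}\label{blocks}
\begin{aligned}
[u]_{\infty,\theta}+\kappa[u]_{2,\theta}
&\lesssim\rho^{-2}\kappa^{-1}[g_1]_{2,\theta},\\
[E]_{\infty,\theta}+\rho[B]_{\infty,\theta}
&\lesssim[g_2]_{2,\theta}+\rho^{-1}[g_3]_{2,\theta}.
\end{aligned}
\end{equation}
Multiply the first line by $\rho^{\frac12+\theta}\kappa^{\frac12}$ and the second
by $\rho^{\theta-1}\kappa^{\frac12}$. Since $\rho^{\theta-1}\ge1$, the first
claim follows.

With $\theta=0$, it applies to the high frequencies $k>0$ of $f$ and to the low
frequencies of $\bar f$. There remain the blocks $\varphi=\Delta_k(f-\bar f)$
with $k\le0$. They are periodic with mean zero, so
\[
\cS\varphi(t)=\sum_{n\ge0}\int_0^T
\big(e^{(nT+\tau)\cA}-e^{nT\cA}\big)\varphi(t-\tau)\,d\tau.
\]
By the last bound of Lemma~\ref{kernel},
\[
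\|\cS\varphi(t)\|_{L^2}\lesssim
\int_0^\infty\big(e^{-c\tau}+4^ke^{-c4^k\tau}\big)\,d\tau
\int_0^T\|\varphi\|_{L^2}\,d\tau
\lesssim\|\Delta_kf\|_{L^2(0,T;L^2)}.
\]
This holds separately for the fluid and electromagnetic components, which $\cA$
does not couple. Summing in $k$ with the weights of $\|\cdot\|_0$ gives $O(N)$.
\end{proof}

\subsection{Nonlinear estimates}

\begin{lemma}\label{product}
Let $\theta_1,\theta_2\ge0$ with $\theta=\theta_1+\theta_2<1$, and let
$0\le b_-<\frac32$ and $0<b_+<\frac32$.
\begin{itemize}
\item[{\rm(i)}] If $0<a_-<\frac32$ and $a_+=\frac32$, then for every $q$
\[
\|vw\|_{\tL^2_\theta\dB^{a+b-\frac32}_q}\lesssim
\|v\|_{\tL^2_{\theta_1}\dB^a_*}\|w\|_{\tL^\infty_{\theta_2}\dB^b_q}.
\]
\item[{\rm(ii)}] If $a=(0,\frac12)$, then
\[
\|vw\|_{\tL^2_\theta\dB^{a+b-\frac32}_*}\lesssim
\|v\|_{\tL^2_{\theta_1}\dot H^a}\|w\|_{\tL^\infty_{\theta_2}\dot H^b}.
\]
\end{itemize}
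\end{lemma}

\begin{proof}
At almost every time, $\hat v$ and $\hat w$ belong to $L^1+L^2$, so $vw$ is well
defined and may be expanded in blocks. The term $\Delta_k(\Delta_iv\,\Delta_jw)$
vanishes unless the two largest of $i,j,k$ differ by at most $1$. By Bernstein's
inequality,
\[
\|\Delta_k(\Delta_iv\,\Delta_jw)\|_{L^2}\lesssim
2^{\frac32\min(i,j,k)}\|\Delta_iv\|_{L^2}\|\Delta_jw\|_{L^2}.
\]
In time we use $|hh'|_{2,\theta}\le|h|_{2,\theta_1}|h'|_{\infty,\theta_2}$. Set
\[
\alpha=\omega^a[v]_{2,\theta_1},\qquad
\beta=\omega^b[w]_{\infty,\theta_2},\qquad
\gamma=\omega^{a+b-\frac32}[vw]_{2,\theta},
\]
and write $\tilde\alpha_k=\alpha_{k-1}+\alpha_k+\alpha_{k+1}$, and likewise
$\tilde\beta_k$. According as $i$, $j$ or $k$ is the smallest index, we get three
terms:
\begin{equation}\label{three}
\gamma_k\lesssim
\tilde\beta_k\sum_{i\le k}\frac{\omega_i^{3/2-a}}{\omega_k^{3/2-a}}\,\alpha_i
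+\tilde\alpha_k\sum_{j\le k}\frac{\omega_j^{3/2-b}}{\omega_k^{3/2-b}}\,\beta_j
+\sum_{i\ge k}\frac{\omega_k^{a+b}}{\omega_i^{a+b}}\,\alpha_i\tilde\beta_i.
\end{equation}
Note that $\omega^s_i/\omega^s_k\le2^{-(k-i)\min(s_-,s_+)}$ for $i\le k$. Also,
convolution with $2^{-c|k|}$ is bounded on every $\ell^q$ when $c>0$: use Young's
inequality on each half-line, and bound the terms which cross the origin by
$C2^{-c|k|}$ times the supremum of the sequence.

(i) In the first sum, the quotient equals $1$ for $i>0$ and equals
$2^{(3/2-a_-)(i-\min(k,0))}$ for $i\le0$. So this sum is
$O(\|\alpha\|_{\ell^{(\infty,1)}})$. In the other two sums the quotients decay
geometrically, and we bound $\alpha$ by its supremum. Hence
$\|\gamma\|_{\ell^q}\lesssim\|\alpha\|_{\ell^{(\infty,1)}}\|\beta\|_{\ell^q}$.

(ii) The quotients in the first two sums decay geometrically. Each of the first
two terms is therefore a product of two $\ell^2$ sequences, and lies in $\ell^1$.
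In the third term $\alpha\tilde\beta\in\ell^1$, and the quotient is at most $1$
for all $k$ and at most $2^{-(i-k)/2}$ for $k>0$. Hence
$\|\gamma\|_{\ell^{(\infty,1)}}\lesssim\|\alpha\|_{\ell^2}\|\beta\|_{\ell^2}$.
\end{proof}

We can now define the bilinear map
\[
Q(V,V')=\big(\cS\cN(V,V')\big)^\sharp+(0,0,0,\,u\wedge B').
\]

\begin{proposition}\label{bilinear}
If $\theta_1,\theta_2\ge0$ and $\theta=\theta_1+\theta_2<1$, then
\[
\|Q(V,V')\|_\theta\le C_{\theta_1,\theta_2}\|V\|_{\theta_1}\|V'\|_{\theta_2}.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{product} to the three products, as follows. Each has norm
$O(\|V\|_{\theta_1}\|V'\|_{\theta_2})$ in the space given in the last column.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
\text{product}&\text{case}&a&b&\text{space}\\\hline
u\otimes u'&\text{(i)}&(\frac12+\theta_1,\frac32)&(\frac12+\theta_2,\frac12)
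&\tL^2_\theta\dB_*^{\theta-\frac12,\frac12}\\
u\wedge B'&\text{(i)}&(\frac12+\theta_1,\frac32)&(\theta_2,\frac12)
&\tL^2_\theta\dot H^{\theta-1,\frac12}\\
J\wedge B'&\text{(ii)}&(0,\frac12)&(\theta_2,\frac12)
&\tL^2_\theta\dB_*^{\theta_2-\frac32,-\frac12}
\end{array}
\end{equation}
The divergence lowers both indices in the first row by one, and
$\theta_2\le\theta$ in the third. So Lemma~\ref{linear} bounds
$(\cS\cN(V,V'))^\sharp$. The second row also bounds the remaining term of $Q$,
because $\dot H^{\theta-1,\frac12}\subset H^{\frac12}$.
\end{proof}

\subsection{Proof of Theorem \ref{exist}}

Let $R=1/(4C_{0,0})$ and $\|Y\|_0\le R/2$. By Proposition~\ref{bilinear}, the map
$V\mapsto Y+Q(V,V)$ sends the ball $\|V\|_0\le R$ into itself and is
$\frac12$-Lipschitz there. Hence the equation
\begin{equation}\label{fixed}
V=Y+Q(V,V)
\end{equation}
has exactly one solution in this ball. It is the limit of the iterates
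\begin{equation}\label{iterates}
V_0=0,\qquad V_{n+1}=Y+Q(V_n,V_n),
\qquad\text{which satisfy}\quad\|V_n\|_0\le2\|Y\|_0.
\end{equation}

Take $Y=(\cS f)^\sharp$. By Lemma~\ref{linear}, $\|Y\|_0\lesssim N$, so this
choice is allowed if $\eta$ is small. Call the solution
$V_\per=(\Gamma_\per,J_\per)$. It is $T$-periodic, because $Y$ is and $Q$
commutes with time translations. The fourth component of \eqref{fixed} minus the
second is Ohm's law $J=E+u\wedge B$. The first three components say that
$\Gamma=\cS(f+\cN(V,V))$. Thus $\Gamma_\per$ is a mild solution, and
$\|\Gamma_\per\|_\per\lesssim\|V_\per\|_0\lesssim N$.

Conversely, let $\Gamma$ be a $T$-periodic mild solution with
$\|\Gamma\|_\per\le r$, and let $V=(\Gamma,E+u\wedge B)$. The low frequencies of
$u$ in $\tL^2_0\dB_*^{\frac12,\frac32}$ are controlled by its
$\tL^\infty_0\dB_*^{\frac12}$ norm. The second row of \eqref{table} then gives
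$\|V\|_0\le C(r+r^2)$, which is at most $R$ for small $r$. The semigroup decays
exponentially on each block, so we may let the initial time tend to $-\infty$ in
Duhamel's formula. This yields \eqref{fixed}, whence $V=V_\per$. Finally we
decrease $\eta$ so that $\|\Gamma_\per\|_\per\le r$.\qed

\subsection{Proof of Theorem \ref{smooth}}

Let $\|\cdot\|_{(\delta)}$ be the norm $\|\cdot\|_0$ with every high-frequency
index $s_+$ raised by $\delta$ and every $q_+$ set equal to $2$. Since
\eqref{blocks} holds block by block, Lemma~\ref{linear} remains true with this
change on both sides. In particular $\|Y\|_{(\delta)}<\infty$. In \eqref{table},
take $\theta=0$ and $b_+=\frac12+\delta<\frac32$, with $q=(\infty,2)$ in the
first row. This gives
\[
\|Q(V,V')\|_{(\delta)}\le C\|V\|_0\|V'\|_{(\delta)}.
\]
For small $N$, the iterates \eqref{iterates} therefore satisfy
$\|V_{n+1}\|_{(\delta)}\le\|Y\|_{(\delta)}+\frac12\|V_n\|_{(\delta)}$, so that
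$\|V_n\|_{(\delta)}\le2\|Y\|_{(\delta)}$. Each block of $V_n$ converges on each
unit time interval, and Fatou's lemma gives $\|V_\per\|_{(\delta)}<\infty$. This
implies the theorem.\qed

\section{Asymptotic stability}

The initial perturbation only adds to $Y$ the term
\[
W=\big(\mathbf 1_{t\ge0}\,e^{t\cA}\Gamma^0_\err\big)^\sharp.
\]

\subsection{A preliminary estimate}

\begin{lemma}\label{data}
For $0\le\theta<1$, we have $\|W\|_\theta\lesssim d$.
\end{lemma}

\begin{proof}
Write $W=(u,E,B,E)$. Lemma~\ref{kernel} and \eqref{free} give
\begin{align*}
[u]_{\infty,\theta}+\kappa[u]_{2,\theta}&\lesssim\rho^{-\theta}[u^0],\\
[E]_{\infty,\theta}&\lesssim(1+\rho^{1-\theta})\big([E^0]+[B^0]\big),\\
[B]_{\infty,\theta}&\lesssim\rho^{-\theta}\big([E^0]+[B^0]\big).
\end{align*}
We have $\rho^{1-\theta}\le1$, and the factors $\rho^{-\theta}$ are cancelled by
the low-frequency indices in \eqref{norm}.
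\end{proof}

\subsection{End of the proof of Theorem \ref{stable}}

Let $Y=(\cS f)^\sharp$ and $Y'=Y+W$. Both have norm $\|\cdot\|_0$ at most
$C(N+d)$, which is at most $R/2$ if $\eta_\varepsilon$ is small. The
corresponding iterates \eqref{iterates}, say $V_n$ and $V_n'$, converge to
$V_\per$ and to a solution $V'=(\Gamma',J')$ of $V'=Y'+Q(V',V')$. Their
differences $D_n=V_n'-V_n$ satisfy
\[
D_0=0,\qquad D_{n+1}=W+Q(V_n',D_n)+Q(D_n,V_n).
\]
Since $Q$ at time $t$ involves only times $\le t$, every $D_n$ vanishes for
$t<0$. For $\theta\in\{0,1-\varepsilon\}$ and small $\eta_\varepsilon$,
Proposition~\ref{bilinear} and \eqref{iterates} give
\begin{align*}
\|D_{n+1}\|_\theta
&\le\|W\|_\theta
+\big(C_{0,\theta}\|V_n'\|_0+C_{\theta,0}\|V_n\|_0\big)\|D_n\|_\theta\\
&\le\|W\|_\theta+\tfrac12\|D_n\|_\theta.
\end{align*}
By induction and Lemma~\ref{data},
$\|D_n\|_\theta\le2\|W\|_\theta\lesssim d$. By Fatou's lemma, the limit
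$D=V'-V_\per$ obeys the same bounds. It also vanishes for $t<0$.

It remains to identify $V'$. As before, its equation contains Ohm's law, together
with
\[
\Gamma'=\cS\big(f+\cN(V',V')\big)+\mathbf 1_{t\ge0}\,e^{t\cA}\Gamma^0_\err.
\]
So $\Gamma'$ is a mild solution on $[0,\infty)$. The first term on the right has
continuous blocks and equals $\Gamma_\per$ for $t<0$, hence also at $t=0$.
Therefore $\Gamma'(0)=\Gamma_\per(0)+\Gamma^0_\err$, and $\Gamma'$ is the
required solution.\qed

\appendix
\section{The semigroup of Maxwell's operator}

We prove Lemma~\ref{kernel}. The bounds for the heat component are immediate. For
Maxwell's equations we use the kernel of the damped wave equation, whose
estimates are classical \cite{Mat}.

Fix $\xi\ne0$ and put $\varrho=\min(1,|\xi|)$. The component of $\hat E$ parallel
to $\xi$ is multiplied by $e^{-t}$, and $\hat B$ has no such component. On pairs
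of vectors orthogonal to $\xi$, the generator is
\[
L=\begin{pmatrix}-1&K\\-K&0\end{pmatrix},\qquad
K=i\xi\wedge{},\qquad K^2=|\xi|^2.
\]
Hence $L^2+L+|\xi|^2=0$. If $m$ solves $m''+m'+|\xi|^2m=0$ with $m(0)=0$ and
$m'(0)=1$, it follows that
\begin{equation}\label{formula}
e^{tL}=(m'+m)+mL=\begin{pmatrix}m'&mK\\-mK&m'+m\end{pmatrix},\qquad
\partial_te^{tL}=m'L-|\xi|^2m.
\end{equation}
In terms of the roots $z_\pm=\frac12\big(-1\pm\sqrt{1-4|\xi|^2}\big)$,
\[
m(t)=\int_0^te^{z_+(t-\tau)+z_-\tau}\,d\tau,\qquad m'=e^{z_-t}+z_+m.
\]
If $|\xi|\le\frac12$, then $z_-\in[-1,-\frac12]$ and
$z_+=|\xi|^2/z_-\in[-2|\xi|^2,-|\xi|^2]$. Otherwise
$\operatorname{Re}z_\pm=-\frac12$ and $|z_\pm|=|\xi|$. In both cases
\[
\operatorname{Re}z_-\le-\tfrac12,\qquad
\operatorname{Re}z_+\le-\tfrac12\varrho^2,\qquad
|z_+|\le2\varrho|\xi|,
\]
and so $|m|\le\min\big(t,\,2/|z_+-z_-|\big)\,e^{-\varrho^2t/2}$. We use the first
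entry of the minimum for $\frac14\le|\xi|\le1$. Elsewhere
$|z_+-z_-|\gtrsim1+|\xi|$, and we use the second. This gives
\[
|m|\lesssim\frac{e^{-\varrho^2t/4}}{1+|\xi|},\qquad
|m'|\lesssim e^{-t/2}+\varrho^2e^{-\varrho^2t/4}.
\]
Insert these bounds in \eqref{formula}, noting that $L$ is uniformly bounded for
$|\xi|\le1$. Since $\rho_k/2\le\varrho\le\rho_k$ on $\cC_k$, the lemma follows
from Plancherel's theorem.\qed

\end{document}
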